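\documentclass[12pt]{article}
\usepackage[a4paper,textwidth=450pt,textheight=675pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\uM}{\underline{\mathcal{M}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vc}{\vec{\chi}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Quot}{Quot}
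\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{A Short Proof of Kool's Theorem on Torus Fixed Sheaves on Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kool proved that, on a nonsingular projective toric variety, the torus fixed point scheme of the moduli space of Gieseker stable torsion free sheaves is a disjoint union of geometric invariant theory (GIT) quotients of spaces of multi-filtrations. We give a short proof of this theorem, including the construction of the quotients. The ample line bundle matching GIT stability with Gieseker stability is obtained by counting lattice points. The scheme structure of the fixed point locus is obtained by putting a canonical equivariant structure on every invariant family, over an arbitrary base. No intersection theory or obstruction theory is needed.
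\end{abstract}

\section{Introduction}

Let $X$ be a nonsingular projective toric variety, $T$ its torus and $\cO_X(1)$ an ample line bundle. The moduli space $\cM_P^s$ of Gieseker stable sheaves with Hilbert polynomial $P$ can seldom be written down. However, it inherits an action of $T$, and many of its invariants localise to the fixed point locus $(\cM_P^s)^T$. One therefore wants to describe this locus, with its scheme structure, by linear algebra.

The linear algebra goes back to Klyachko \cite{Kly1}, \cite{Kly2}, who encoded a torsion free equivariant sheaf as a vector space with a multi-filtration. Perling \cite{Per} gave a systematic account. Knutson and Sharpe \cite{KS} studied moduli of such data by GIT, and Payne \cite{Pay} treated families of equivariant vector bundles. The description of the fixed point locus is the following theorem of Kool \cite[Thm.~1.1]{Koo}, which we reprove in this paper.

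\begin{theorem}[Corollary \ref{cor:main}] \label{thm:main}
For $X$ and $\cO_X(1)$ as above and every Hilbert polynomial $P$ of degree $\dim(X)$, forgetting equivariant structures induces an isomorphism of schemes
\[
\coprod_{\vc \in (\cX_P^0)^{fr}} \cM_{\vc}^{0,s} \stackrel{\cong}{\longrightarrow} (\cM_P^s)^T .
\]
\end{theorem}

\noindent The union runs over the framed characteristic functions with Hilbert polynomial $P$, and only finitely many of its terms are nonempty. Each $\cM_{\vc}^{0,s}$ is the quotient by a special linear group of the properly GIT stable locus of an incidence scheme in a product of Grassmannians. Part of the theorem is the existence of an ample linearisation for which GIT stability is Gieseker stability.

The proof in \cite{Koo} has three substantial steps. Kundu's recent extension to toric stacks \cite{Kun} follows the same strategy. We replace each step by a direct argument.

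\begin{enumerate}
\item \emph{The linearisation.} One has to write the Hilbert polynomial as a positive combination of the dimensions in the multi-filtration. Kool does so using Klyachko's Chern character formula, Hirzebruch--Riemann--Roch, summation by parts, an Euler characteristic identity for fans and the Nakai--Moishezon Criterion. We observe that, for $n \gg 0$, each nonzero weight space of $H^0(\cE(n))$ is itself a member of the multi-filtration of $\cE$. The coefficients are then cardinalities of nonempty sets (Proposition \ref{prop:count}).

\item \emph{Testing stability on equivariant subsheaves.} Kool uses the Harder--Narasimhan filtration, the socle, the Krull--Schmidt property and the existence of equivariant structures on invariant simple sheaves. We apply Borel's Fixed Point Theorem to a Quot scheme (Proposition \ref{prop:test}).

\item \emph{The scheme structure.} Kool first obtains a bijection on closed points. He extends it to local artinian rings by induction on length, comparing ordinary and equivariant obstruction theories by a spectral sequence. We treat all bases at once. An invariant family determines a grading of a matrix algebra, and one formula turns this grading into an equivariant structure (Propositions \ref{prop:lift} and \ref{prop:equiv}).
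\end{enumerate}

Besides standard facts on toric varieties, Quot schemes and GIT, we quote three results: Borel's theorem, Mumford's criterion for configurations of subspaces, and the presentation of $\cM_P^s$ as the base of a principal bundle. They are stated where they are used, and the last two are also inputs of \cite{Koo}. No result of \cite{Koo} is assumed.

Several ideas are borrowed. The definitions, and the plan of matching stability by means of Mumford's criterion, are Kool's. Section 2 is a condensed form of the known dictionary of Klyachko, Perling, Payne and Kool. Writing weight spaces of global sections as intersections is due to Klyachko, and Mir\'o-Roig and Salat-Molt\'o \cite{MS} compute Hilbert functions of reflexive equivariant sheaves from lattice points. The linear relation in the proof of Proposition \ref{prop:count} is modelled on Batyrev's primitive relations \cite{Bat}. Closest to steps 2 and 3 is the work of Weist \cite{Wei} on quiver moduli and of Brecan and Franzen \cite[Sect.~4]{BF} on quotients of vector spaces. They attach to a closed fixed point a homomorphism from the torus to the structure group, and \cite{BF} also uses Borel's theorem to compare two notions of stability. Over a field, Proposition \ref{prop:lift} is well known; for its formulation in terms of gradings compare \cite{DINR}, \cite{Smi}.

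\medskip
\noindent \emph{Conventions.} As in \cite{Koo}, the ground field $k$ is algebraically closed of characteristic $0$. All schemes are of finite type over $k$. Stability of sheaves means Gieseker stability. A \emph{family} over $S$ is an $S$-flat coherent sheaf on $X \times S$, and $T$ acts trivially on $S$. Conditions on the fibres are imposed at closed points.\footnote{Purity and geometric stability are open conditions \cite[Prop.~2.3.1]{HL}, so they then hold at all points.} A \emph{subbundle} of a vector bundle is a subsheaf with locally free quotient.

\section{Torsion Free Equivariant Sheaves and Multi-Filtrations}

In this section, we describe torsion free equivariant sheaves by linear algebra. We work with families from the start, and we choose an index set which makes the gluing conditions automatic.

Let $\Delta$ be the fan of $X$ and $M$ the character group of $T$. We write $x^m$ for the function on $T$ given by $m \in M$. The sets of rays of $\Delta$ and of a cone $\sigma$ are denoted by $\Delta(1)$ and $\sigma(1)$, and $v_\rho$ is the primitive generator of the ray $\rho$. We regard $M$ as a subgroup of $\ZZ^{\Delta(1)}$ by setting $m_\rho = \langle m, v_\rho \rangle$. Since $X$ is nonsingular and complete, the projection $M \to \ZZ^{\sigma(1)}$ is bijective for every maximal cone $\sigma$.

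Let $S = \Spec(A)$. A representation of $T$ over $A$ is an $M$-graded $A$-module. Hence equivariant coherent sheaves on the chart $U_\sigma \times S$ are finitely generated $M$-graded modules over $A[\sigma^\vee \cap M]$. If $\cE$ is an equivariant family, each weight space $\Gamma(U_\sigma \times S, \cE)_m$ is finitely generated over $A$ and a direct summand of a flat module. So it is a vector bundle on $S$, and its formation commutes with base change.

\begin{definition} \label{def:char}
Fix an ordering of the maximal cones. The \emph{characteristic function} $\vc$ of an equivariant coherent sheaf $\cE \neq 0$ on $X$ is the collection of functions
\[
\chi^\sigma : M \longrightarrow \ZZ, \qquad \chi^\sigma(m) = \dim \Gamma(U_\sigma,\cE)_m,
\]
for $\sigma$ maximal. We call $\vc$ \emph{framed} if the first $\sigma$ with $\chi^\sigma \neq 0$ satisfies
\[
\min \{ m_\rho \mid \chi^\sigma(m) \neq 0 \} = 0 \quad \text{for all } \rho \in \sigma(1).
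\]
An equivariant structure on a family is \emph{framed} if all fibres have framed characteristic function. \hfill $\oslash$
\end{definition}

\noindent By the preceding remarks, the characteristic function is constant in an equivariant family over a connected base. Twisting the equivariant structure by a character $u \in M$ adds $u$ to all weights. Therefore, over a connected base, \emph{exactly one twist of a given equivariant structure is framed}.

Order $(\ZZ \cup \{\infty\})^{\Delta(1)}$ componentwise. For $z \in \ZZ^{\Delta(1)}$ and $\sigma \in \Delta$, let $z|_\sigma$ be the vector obtained from $z$ by replacing the entries outside $\sigma(1)$ with $\infty$. Put
\[
\Lambda = \{ m|_\sigma \mid m \in M, \ \sigma \in \Delta \}.
\]
Thus $\Lambda$ consists of all vectors whose finite entries are indexed by rays of a single cone. Given an integer $c \geq 0$, we write $\overline{\lambda}$ for the result of replacing all entries $> c$ of a vector $\lambda$ with $\infty$. This operation preserves the order. We denote by $\Lambda_c \subset \Lambda$ the finite subset of vectors with entries in $\{-c, \ldots, c, \infty\}$.

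\begin{definition} \label{def:multi}
Let $\cV$ be a vector bundle of positive rank on $S$. A \emph{multi-filtration} of $\cV$ is an order preserving map $E$ from $\Lambda$ to the set of subbundles of $\cV$, such that $E(\infty, \ldots, \infty) = \cV$ and, for some $c \geq 0$:
\begin{enumerate}
\item[(i)] $E(\lambda) = 0$ whenever $\lambda$ has an entry $< -c$,
\item[(ii)] $E(\lambda) = E(\overline{\lambda})$ for all $\lambda \in \Lambda$.
\end{enumerate}
We call such a $c$ a \emph{bound} for $E$. \hfill $\oslash$
\end{definition}

\begin{proposition} \label{prop:dict}
The groupoid of multi-filtered vector bundles $(\cV,E)$ on $S$ is equivalent to the groupoid of equivariant families $\cE$ of torsion free sheaves over $S$, compatibly with base change. For affine $S$, the correspondence is given by
\begin{equation} \label{eq:dict}
\Gamma(U_\sigma \times S, \cE) = \bigoplus_{m \in M} E(m|_\sigma) \, x^m \ \subset \ \cV \otimes_k k[M], \qquad \sigma \in \Delta.
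\end{equation}
\end{proposition}

\begin{proof}
Both constructions below commute with base change, so we may assume $S = \Spec(A)$.

Let $E$ be a multi-filtration with bound $c$. The direct sum in \eqref{eq:dict} is an $A$-flat graded $A[\sigma^\vee \cap M]$-module. For $\sigma$ maximal, it is generated by the finitely many summands with $-c \leq m_\rho \leq c+1$ for all $\rho \in \sigma(1)$. Let $\tau = \sigma \cap u^\perp$ be a face of $\sigma$, where $u \in \sigma^\vee \cap M$. After inverting $x^u$, the coefficient of $x^m$ becomes $\bigcup_{j \geq 0} E((m+ju)|_\sigma)$, which equals $E(m|_\tau)$ by (ii). So the modules glue to an equivariant family. Its fibres are torsion free, because an inclusion of a subbundle stays injective on fibres.

Conversely, let $\cE$ be given and put $\cV = \Gamma(T \times S, \cE)_0$, so that $\Gamma(T \times S,\cE) = \cV \otimes_k k[M]$. For $\tau \in \Delta$, the restriction map $\Gamma(U_\tau \times S,\cE)_m \to \cV x^m$ is a map of vector bundles. It is injective on every fibre, by torsion freeness. Hence it is an isomorphism onto $E^\tau_m x^m$ for a subbundle $E^\tau_m \subset \cV$. For $\sigma$ maximal, choose finitely many homogeneous generators $e_i x^{m_i}$ of $\Gamma(U_\sigma \times S, \cE)$. They also generate $\cE$ on $U_\tau \times S$ for every face $\tau$ of $\sigma$, so
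\[
E^\tau_m = \sum_{i \,:\, m_i \leq m|_\tau} A e_i .
\]
This shows that $E(m|_\tau) = E^\tau_m$ is well defined and order preserving. It satisfies (i) and (ii) as soon as all entries of all $m_i$, for all $\sigma$, lie in $[-c,c]$. The two constructions are inverse to each other by \eqref{eq:dict}.
\end{proof}

\noindent For $S = \Spec(k)$, the function $\chi(\lambda) = \dim E(\lambda)$ and the characteristic function $\vc$ determine each other. Indeed, $\chi^\sigma(m) = \chi(m|_\sigma)$, and the other values of $\chi$ are limits of these. We denote the set of characteristic functions of torsion free equivariant sheaves by $\cX^0$.

\section{Moduli Spaces of Torsion Free Equivariant Sheaves}

In this section, we construct the schemes $\cM_{\vc}^{0,s}$. We first introduce the moduli functor and the parameter space. We then compute Hilbert polynomials, and use the result to match the two notions of stability.

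\subsection{Moduli Functors and Parameter Spaces}

For $\vc \in \cX^0$, let $\uM_{\vc}^{0,s}(S)$ be the set of equivariant isomorphism classes of equivariant families over $S$ whose fibres are stable and torsion free with characteristic function $\vc$. Recall that a scheme $Y$ \emph{corepresents} a functor $\uM$ if there is a natural transformation $\uM \Rightarrow \Hom(-,Y)$ through which every natural transformation $\uM \Rightarrow \Hom(-,Y')$ factors uniquely.\footnote{In \cite{Koo}, families which differ by a line bundle on $S$ are also identified. Such families are isomorphic locally on $S$, so this does not affect natural transformations to schemes.} Such a $Y$ is unique up to canonical isomorphism. We will apply the following standard criterion (compare \cite[Ch.~2]{New}) to both sides of Theorem \ref{thm:main}. Here ``locally'' means Zariski locally on $S$.

\begin{proposition} \label{prop:corep}
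Let $\uM$ be a contravariant functor from schemes to sets, $G$ an algebraic group acting on a scheme $Z$, and $\cU \in \uM(Z)$. Assume:
\begin{enumerate}
\item[$\mathrm{(i)}$] Every element of $\uM(S)$ is locally of the form $f^*\cU$ for a morphism $f$ to $Z$.
\item[$\mathrm{(ii)}$] For $f, f' : S \to Z$, the elements $f^*\cU$ and $f'^*\cU$ agree locally if and only if locally $f' = g \cdot f$ for a morphism $g$ to $G$.
\end{enumerate}
Then any categorical quotient of $Z$ by $G$ corepresents $\uM$.
\end{proposition}

\begin{proof}
A natural transformation $\eta : \uM \Rightarrow \Hom(-,Y)$ gives a morphism $\phi = \eta(\cU) : Z \to Y$ with $\eta(f^*\cU) = \phi \circ f$. By (i), $\phi$ determines $\eta$, and by (ii) it is $G$-invariant. Conversely, let $\phi$ be $G$-invariant. By (ii), the locally defined morphisms $\phi \circ f$ depend only on $f^*\cU$. So they glue and define a natural transformation $\eta$.
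\end{proof}

Fix $\vc \in \cX^0$. Put $r = \chi(\infty, \ldots, \infty)$ and $V = k^{\oplus r}$, and let $c$ be a bound for one multi-filtration with characteristic function $\vc$. Nested subbundles of equal rank coincide. Hence $c$ is a bound for every multi-filtration with ranks $\chi(\lambda)$, over any base. By Definition \ref{def:multi}, such a multi-filtration is the same as an order preserving map with these ranks defined on $\Lambda_c$ only. So the multi-filtrations of $V \otimes \cO_S$ with ranks $\chi(\lambda)$ are the $S$-points of the closed subscheme
\[
\cN_{\vc}^0 = \big\{ E \ \big| \ E(\lambda) \subset E(\lambda') \text{ for } \lambda \leq \lambda' \big\} \ \subset \prod_{\lambda \in \Lambda_c} \Gr(\chi(\lambda),V).
\]
This is the parameter space of \cite{Koo}. By Proposition \ref{prop:dict}, it carries a tautological equivariant family.

\subsection{Hilbert Polynomials and Lattice Points}

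Write $\cO_X(1) = \cO_X(\sum_\rho a_\rho D_\rho)$, where the $D_\rho$ are the toric divisors and $a \in \ZZ^{\Delta(1)}$. For a maximal cone $\sigma$, let $a^\sigma$ be the unique element of the coset $a + M$ which vanishes on $\sigma(1)$. The toric ampleness criterion \cite[Sect.~3.4]{Ful} says that
\begin{equation} \label{eq:ample}
a^\sigma_\rho > 0 \quad \text{for all } \rho \notin \sigma(1).
\end{equation}
Fix $c \geq 0$. For an integer $n > 0$ and $\lambda \in \Lambda_c$, define
\[
w_n(\lambda) = \# \{ z \in na + M \mid \overline{z} = \lambda \}.
\]
This number is finite: since $\Delta$ is complete, only finitely many $z \in na+M$ have all entries $\geq -c$.

\begin{proposition} \label{prop:count}
There is an integer $n_0$, depending only on $\Delta$, $a$ and $c$, such that for all $n \geq n_0$:
\begin{enumerate}
\item[$\mathrm{(i)}$] $w_n(\lambda) > 0$ for all $\lambda \in \Lambda_c$.
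\item[$\mathrm{(ii)}$] Every torsion free equivariant sheaf $\cE$ whose multi-filtration $E$ has bound $c$ satisfies
\[
h^0(\cE(n)) = \sum_{\lambda \in \Lambda_c} w_n(\lambda) \dim E(\lambda).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Choose a maximal cone $\sigma$ and $m \in M$ with $\overline{m|_\sigma} = \lambda$. By \eqref{eq:ample}, the vector $z = m + na^\sigma$ satisfies $\overline{z} = \lambda$ for all large $n$.

(ii) On a maximal chart $U_\sigma$, the sheaf $\cO_X(n)$ is freely generated by $x^{n(a^\sigma - a)}$. By \eqref{eq:dict}, the part of weight $m$ of $\Gamma(U_\sigma,\cE(n))$ is therefore $E((na+m)|_\sigma) \, x^m$. Intersecting over the charts gives
\begin{equation} \label{eq:sections}
H^0(\cE(n)) \cong \bigoplus_{z \in na+M} \ \bigcap_{\sigma \text{ maximal}} E(z|_\sigma).
\end{equation}
A vector $z$ with an entry $< -c$ contributes nothing. So suppose all entries of $z$ are $\geq -c$, and let $J = \{ \rho \mid z_\rho \leq c \}$. Choose a maximal cone $\sigma$, depending only on $J$, which contains $\sum_{\rho \in J} v_\rho$. Then
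\[
\sum_{\rho \in J} v_\rho = \sum_{\rho \in \sigma(1)} b_\rho v_\rho, \qquad b_\rho \geq 0 .
\]
Pairing this relation with $z - na^\sigma \in M$ yields
\[
n \sum_{\rho \in J} a^\sigma_\rho \ = \ \sum_{\rho \in J} z_\rho - \sum_{\rho \in \sigma(1)} b_\rho z_\rho \ \leq \ c \Big( \# J + \sum_{\rho \in \sigma(1)} b_\rho \Big).
\]
Take $n_0$ larger than the right hand side for each of the finitely many subsets $J \subset \Delta(1)$. For $n \geq n_0$, the inequality and \eqref{eq:ample} force $J \subset \sigma(1)$. Hence $\overline{z} = \overline{z|_\sigma}$ lies in $\Lambda_c$. For every other maximal cone $\sigma'$ we have $\overline{z} \leq \overline{z|_{\sigma'}}$. So the summand of \eqref{eq:sections} indexed by $z$ equals $E(\overline{z})$, and the formula follows.
\end{proof}

\noindent In particular, the Hilbert polynomial $P_{\cE}$ depends only on the characteristic function of $\cE$. We denote by $(\cX_P^0)^{fr}$ the set of framed $\vc \in \cX^0$ with Hilbert polynomial $P$.

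\begin{example}
For $\mathbb{P}^2$ with its usual polarisation, $na+M$ is the set of integer triples with sum $n$. For $|i|, |j| \leq c$ and $n \gg 0$, we find $w_n(i,j,\infty) = 1$, $w_n(i,\infty,\infty) = n-i-2c-1$ and $w_n(\infty,\infty,\infty) = \binom{n-3c-1}{2}$. \hfill $\oslash$
\end{example}

\subsection{Gieseker Stability and GIT Quotients}

We order polynomials by their values at large integers. A torsion free sheaf $\cE$ is stable if $P_{\cF}/\rk(\cF) < P_{\cE}/\rk(\cE)$ for all coherent subsheaves $0 \neq \cF \subsetneq \cE$. It is semistable if the same holds with $\leq$.

Let $\cE$ correspond to a multi-filtration $E$ of $V$. For a subspace $0 \neq W \subset V$, the spaces $E(\lambda) \cap W$ form a multi-filtration of $W$ with the same bound. We denote the corresponding subsheaf by $\cE_W \subset \cE$.

\begin{proposition} \label{prop:test}
The sheaf $\cE$ is stable if and only if $P_{\cE_W}/\dim(W) < P_{\cE}/r$ for all subspaces $0 \neq W \subsetneq V$. The same holds for semistability with $\leq$.
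\end{proposition}

\begin{proof}
The condition is clearly necessary. Conversely, consider $0 \neq \cF \subsetneq \cE$. If $\rk(\cF) = r$, then $P_{\cF} < P_{\cE}$ and there is nothing to check. Assume $\rk(\cF) < r$.

Since $\cE$ is equivariant, $T$ acts on the scheme $\Quot(\cE, P_{\cE} - P_{\cF})$, which is projective and nonempty. Borel's Fixed Point Theorem \cite[Thm.~10.4]{Bor} states that a connected solvable affine group acting on a nonempty complete variety has a fixed point. Applied to the reduced Quot scheme, it gives a subsheaf $\cF' \subset \cE$ which is preserved by $T(k)$ and has $P_{\cF'} = P_{\cF}$. Then $\Gamma(T,\cF')$ is a graded submodule of $V \otimes k[M]$. So it equals $W \otimes k[M]$ for a subspace $W$ of dimension $\rk(\cF') = \rk(\cF)$. By \eqref{eq:dict} we have $\cF' \subset \cE_W$, and therefore $P_{\cF}/\rk(\cF) \leq P_{\cE_W}/\dim(W)$.
\end{proof}

We recall Mumford's criterion \cite[Thm.~11.1]{Dol}. Let $\SL(V)$ act on a finite product $\prod_i \Gr(d_i,V)$, linearised by the product $\boxtimes_i \, \cO(w_i)$ of powers of the Pl\"ucker bundles, with all $w_i > 0$. A point $(E_i)$ is properly GIT stable if and only if
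\begin{equation} \label{eq:mumford}
\sum_i w_i \left( \frac{\dim E_i}{r} - \frac{\dim (E_i \cap W)}{\dim W} \right) > 0 \quad \text{for all } 0 \neq W \subsetneq V.
\end{equation}
It is GIT semistable if and only if the same holds with $\geq$. Factors with $d_i \in \{0,r\}$ are points and contribute zero. The criterion remains valid on an invariant closed subscheme \cite[Thm.~1.19]{MFK}.

\begin{theorem} \label{thm:match}
Let $\vc \in \cX^0$. For all sufficiently large $n$, the $\SL(V)$-equivariant line bundle $\mathcal{L}_n = \boxtimes_{\lambda \in \Lambda_c} \cO(w_n(\lambda))$ on $\cN_{\vc}^0$ is ample and has the following property. A closed point is properly GIT stable, resp.~GIT semistable, if and only if the corresponding sheaf is stable, resp.~semistable.
\end{theorem}

\begin{proof}
Ampleness follows from Proposition \ref{prop:count}(i). For a closed point $E$ and a subspace $0 \neq W \subsetneq V$, the left hand side of \eqref{eq:mumford} is
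\[
\delta_{E,W}(n) = \sum_{\lambda \in \Lambda_c} w_n(\lambda) \left( \frac{\chi(\lambda)}{r} - \frac{\dim (E(\lambda) \cap W)}{\dim W} \right).
\]
By Proposition \ref{prop:count}(ii), applied to $\cE$ and $\cE_W$, this function of $n$ eventually agrees with the polynomial $P_{\cE}/r - P_{\cE_W}/\dim(W)$. The brackets take finitely many values, so only finitely many functions $\delta_{E,W}$ occur as $E$ and $W$ vary. Hence, for $n$ large and independent of $E$ and $W$, the number $\delta_{E,W}(n)$ is positive, zero or negative exactly when this polynomial is. Now compare \eqref{eq:mumford} with Proposition \ref{prop:test}.
\end{proof}

Let $\cN_{\vc}^{0,s} \subset \cN_{\vc}^0$ be the properly GIT stable locus of such an $\mathcal{L}_n$. It has a quasi-projective geometric quotient
\[
\cM_{\vc}^{0,s} = \cN_{\vc}^{0,s} / \SL(V),
\]
which is also a categorical quotient \cite[Thm.~1.10]{MFK}. By Theorem \ref{thm:match}, $\cN_{\vc}^{0,s}$ is the open subscheme of stable sheaves. Every linearisation matching the two notions of stability therefore gives the same quotient, and $\cM_{\vc}^{0,s}$ is the scheme so denoted in \cite[Thm.~1.1]{Koo}.

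\begin{corollary} \label{cor:git}
The scheme $\cM_{\vc}^{0,s}$ corepresents $\uM_{\vc}^{0,s}$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:corep} to the tautological family on $\cN_{\vc}^{0,s}$ and $G = \GL(V)$. Both hypotheses follow from Proposition \ref{prop:dict}: the bundle $\cV$ is locally trivial, and an isomorphism between two multi-filtrations of $V \otimes \cO_S$ is an $S$-point of $\GL(V)$. Scalars act trivially, so $\GL(V)$ and $\SL(V)$ have the same categorical quotient.
\end{proof}

\section{Fixed Point Loci as Moduli Spaces of Equivariant Sheaves}

In this section, we show that $(\cM_P^s)^T$ corepresents the functor of stable families with a framed equivariant structure. Theorem \ref{thm:main} then follows from the uniqueness of corepresenting schemes. Until Corollary \ref{cor:main}, the Hilbert polynomial $P \neq 0$ can have any degree. A \emph{stable family} will mean a family of stable sheaves with Hilbert polynomial $P$. We write $[\cF] : S \to \cM_P^s$ for its classifying morphism.

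\subsection{The Torus Action on the Moduli Space}

We recall the construction of $\cM_P^s$ from \cite[Sect.~4.3]{HL}. Fix $d \gg 0$, and put $H = k^{\oplus P(d)}$ and $\cH = H \otimes \cO_X(-d)$. Let $R \subset \Quot(\cH,P)$ be the open subscheme of those $\cK \subset \cH$ for which $\cF = \cH/\cK$ is stable and $H \to H^0(\cF(d))$ is bijective. We need two facts.
\begin{enumerate}
\item[(a)] For a stable family $\cF$ over $S$, the direct image $p_{S*}\cF(d)$ on $S$ is a vector bundle of rank $P(d)$, whose formation commutes with base change. The $S$-points of $R$ are the isomorphism classes of stable families together with a trivialisation of this bundle. The group $\GL(H)$ acts by changing the trivialisation.
\item[(b)] The classifying morphism $\pi : R \to \cM_P^s$ of the universal quotient is a principal $\PGL(H)$-bundle \cite[Cor.~4.3.5]{HL}. In particular, two $S$-points of $R$ with the same image differ by a unique element of $\PGL(H)(S)$.
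\end{enumerate}

Choose an equivariant structure on $\cO_X(1)$ and let $T$ act trivially on $H$. Then $T$ acts on $R$, this action commutes with $\GL(H)$, and $\cH/t\cK \cong t^*(\cH/\cK)$. So it descends along $\pi$ to an action on $\cM_P^s$ with
\begin{equation} \label{eq:action}
t \cdot [\cF] = [t^*\cF]
\end{equation}
for every stable family $\cF$ over $S$ and $t \in T(S)$. The fixed point locus $(\cM_P^s)^T$ is the closed subscheme with the following property \cite{Fog}: an $S$-point of $\cM_P^s$ lies in it if and only if it is fixed by $T(S')$ for every $S' \to S$.

\subsection{From Invariant Families to Equivariant Families}

We start with a statement in linear algebra. Recall that $\PGL(H)$ is the group scheme of automorphisms of the algebra $\End(H)$.

\begin{proposition} \label{prop:lift}
Let $S = \Spec(A)$ be connected. Every homomorphism $\gamma : T_S \to \PGL(H)_S$ of group schemes over $S$ lifts to a homomorphism $\tilde{\gamma} : T_S \to \GL(H)_S$.
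\end{proposition}

\begin{proof}
Put $H_A = H \otimes_k A$ and $B = \End_A(H_A)$. The homomorphism $\gamma$ is a grading $B = \bigoplus_{j \in M} B_j$ of the $A$-algebra $B$. It suffices to find a grading $H_A = \bigoplus_{m \in M} H_m$ with $B_j H_m \subset H_{j+m}$. Indeed, this defines a representation $\tilde{\gamma}$, and conjugation by $\tilde{\gamma}(t)$ multiplies $B_j$ by $x^j(t)$, as $\gamma(t)$ does.

Order $M \cong \ZZ^{\dim(X)}$ lexicographically and let $\mu$ be the largest degree with $B_\mu \neq 0$. The trace form on $B$ is perfect and $\PGL(H)$-invariant, so $B_{-j}$ is dual to $B_j$. Hence $-\mu$ is the smallest degree. Since $B_\mu B_j B_\mu \subset B_{2\mu+j}$, we obtain
\begin{equation} \label{eq:top}
B_\mu B_j B_\mu = 0 \quad \text{unless } j = -\mu .
\end{equation}
Moreover, $B_\mu$ is a direct summand of $B$, and it has constant positive rank because $S$ is connected. So for each maximal ideal $\mathfrak{m} \subset A$, it has nonzero image in the simple algebra $B/\mathfrak{m}B$. By Nakayama's Lemma, the two-sided ideal it generates is
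\begin{equation} \label{eq:ideal}
B B_\mu B = B .
\end{equation}

Now define
\[
H_m = B_m B_\mu H_A .
\]
Then $B_j H_m \subset H_{j+m}$, and $\sum_m H_m = B B_\mu B H_A = H_A$ by \eqref{eq:ideal}. To see that the sum is direct, suppose $\sum_m h_m = 0$ with $h_m \in H_m$. By \eqref{eq:top}, an element of $B_\mu B_j$ kills every $h_m$ with $m \neq -\mu-j$. It also kills the sum, so it kills the remaining term. As $j$ is arbitrary, $B_\mu B h_m = 0$ for all $m$. Hence $h_m = 0$ by \eqref{eq:ideal}.
\end{proof}

An equivariant structure on a family $\cF$ over $S$ amounts to isomorphisms $\Phi_t : t^*\cF_{S'} \to \cF_{S'}$, for all $S' \to S$ and $t \in T(S')$, which commute with base change and satisfy $\Phi_{st} = \Phi_t \circ t^*\Phi_s$.

\begin{proposition} \label{prop:equiv}
Let $\cF$ be a stable family over any scheme $S$. Then $[\cF]$ factors through $(\cM_P^s)^T$ if and only if $\cF$ admits an equivariant structure. In that case, $\cF$ admits exactly one framed equivariant structure.
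\end{proposition}

\begin{proof}
If $\cF$ is equivariant, then $[\cF]$ factors through the fixed point locus by \eqref{eq:action}. Conversely, assume $[\cF]$ factors through it. We show that a framed equivariant structure exists and is unique. Together these assertions are local on $S$, since unique local structures glue. By (a), we may therefore assume that $S$ is affine and connected and that $\cF = \cH_S/\cK$ with $\cK \in R(S)$.

\emph{Existence.} Let $S' \to S$ and $t \in T(S')$. The $S'$-points $t\cK$ and $\cK$ of $R$ have the same image under $\pi$. By (b), there is a unique $\gamma(t) \in \PGL(H)(S')$ with
\begin{equation} \label{eq:gamma}
\gamma(t) \, t \, \cK = \cK .
\end{equation}
Uniqueness implies that $\gamma$ is natural in $S'$. As the two actions commute, it also implies $\gamma(st) = \gamma(s)\gamma(t)$. So $\gamma$ is a homomorphism of group schemes over $S$. Let $\tilde{\gamma}$ be a lift as in Proposition \ref{prop:lift}. Give $\cH_S$ the equivariant structure which is the tensor product of $\tilde{\gamma}$ and the structure on $\cO_X(-d)$. By \eqref{eq:gamma}, it preserves $\cK$, so it induces an equivariant structure on $\cF$. A twist by a character makes this structure framed.

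\emph{Uniqueness.} By (a), an automorphism $\alpha$ of $\cF_{S'}$ induces an element of $\GL(H)(S')$ which fixes $\cK$. By (b), this element is a scalar in $\mathbb{G}_m(S')$. Since $\cH_{S'} \to \cF_{S'}$ is surjective, $\alpha$ is the same scalar. Thus $\mathrm{Aut}(\cF_{S'}) = \mathbb{G}_m(S')$. Given two equivariant structures $\Phi$ and $\Psi$, the assignment $t \mapsto \Psi_t \circ \Phi_t^{-1}$ is therefore a morphism $T_S \to \mathbb{G}_{m,S}$. By the cocycle conditions it is a homomorphism. As $S$ is connected, it is given by a character $u \in M$. So $\Psi$ is a twist of $\Phi$, and only one twist is framed.
\end{proof}

\subsection{The Decomposition of $(\cM_P^s)^T$}

Let $\uM_P^{fr,s}(S)$ be the set of equivariant isomorphism classes of stable families over $S$ with a framed equivariant structure.

\begin{theorem} \label{thm:fixed}
For $P$ of any degree, the natural transformation $\cF \mapsto [\cF]$ makes $(\cM_P^s)^T$ corepresent $\uM_P^{fr,s}$. Only finitely many characteristic functions occur in $\uM_P^{fr,s}(\Spec(k))$.
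\end{theorem}

\begin{proof}
By the uniqueness in Proposition \ref{prop:equiv}, every isomorphism between two stable families with framed equivariant structures is equivariant. The same proposition then identifies $\uM_P^{fr,s}(S)$ with the set of ordinary isomorphism classes of stable families $\cF$ for which $[\cF]$ factors through $(\cM_P^s)^T$.

Let $Z = \pi^{-1}((\cM_P^s)^T)$ be the scheme theoretic preimage, and let $\cU$ be the universal quotient over $Z$. By (a), the hypotheses of Proposition \ref{prop:corep} hold for $\cU$ and $G = \GL(H)$. By (b) and base change, $Z \to (\cM_P^s)^T$ is a principal $\PGL(H)$-bundle, hence a categorical quotient. This proves the first statement. The second holds because the characteristic function of $\cU$ is constant on each of the finitely many connected components of $Z$.
\end{proof}

\begin{corollary}[Theorem \ref{thm:main}] \label{cor:main}
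If $P$ has degree $\dim(X)$, then forgetting equivariant structures induces an isomorphism of schemes
\[
\coprod_{\vc \in (\cX_P^0)^{fr}} \cM_{\vc}^{0,s} \stackrel{\cong}{\longrightarrow} (\cM_P^s)^T ,
\]
and only finitely many terms of the union are nonempty.
\end{corollary}

\begin{proof}
Finiteness follows from Theorems \ref{thm:match} and \ref{thm:fixed}. Stable sheaves with Hilbert polynomial $P$ are now torsion free, and characteristic functions are constant over a connected base. So for connected $S$ we have
\[
\uM_P^{fr,s}(S) = \coprod_{\vc \in (\cX_P^0)^{fr}} \uM_{\vc}^{0,s}(S).
\]
A natural transformation from $\uM_P^{fr,s}$ to a scheme is therefore the same as one from each $\uM_{\vc}^{0,s}$. By Corollary \ref{cor:git}, the scheme $\coprod_{\vc} \cM_{\vc}^{0,s}$ corepresents $\uM_P^{fr,s}$. By Theorem \ref{thm:fixed}, so does $(\cM_P^s)^T$. Hence the morphism between them induced by $\cF \mapsto [\cF]$ is an isomorphism.
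\end{proof}

\end{document}
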